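\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Limits of diffractionless propagation of optical pulses in media with
dispersion and in vacuum. Optimal light disks and a logarithmic gain in range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far a finite-energy solution of the linear Maxwell equations
can keep its size and its peak, with no paraxial or envelope approximation. In
vacuum, the largest diffraction length of a pulse with rms radius $\sigma$ and
mean photon wave number $k_p$ is exactly
$\frac{\sigma}{3}\big[(k_p^2\sigma^2-1)^{1/2}+2(k_p^2\sigma^2-4)^{1/2}\big]$.
We find all pulses that attain it when $k_p\sigma>2$. For large radius they are
light disks thinner than a wavelength. The peak can survive longer than the
size. Let a narrow-band pulse of energy $\pi R^2\Phi_0$ be required to reach the
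fluence $\Phi_0$ in every transverse plane. In any transparent isotropic medium,
the largest possible range lies asymptotically between $k_0R^2\ln(k_0R)$ and
twice this value. This exceeds by an unbounded factor the range of every pulse
with a straight focal line, including Bessel pulses and X waves. We also show
that the diffractionless regime reported earlier for Gaussian light disks is an
effect of the normalization.
\end{abstract}

\section{Introduction}

Femtosecond lasers allow the transverse size $r_\perp$ and the longitudinal size
$z_0$ of a pulse to be set almost independently. One can prepare light filaments
(LF, $z_0\gg r_\perp$), light bullets (LB, $z_0\sim r_\perp$) and light disks
(LD, $z_0\ll r_\perp$). Kovachev \cite{K06} solved a nonparaxial amplitude
equation for these three shapes and concluded that LD travel more than a hundred
kilometers almost without diffraction. He later proposed the diffraction length
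$k_0^2r_\perp^4/z_0$ in place of the Rayleigh length $k_0r_\perp^2$ \cite{K08}.
Section 3 shows that neither conclusion is correct. Extended focal regions do
exist, however, for Bessel beams \cite{DME}, X waves \cite{LG}, Airy beams
\cite{SC} and space-time wave packets \cite{ST}. We therefore ask for the best
result over all pulses. The question has two forms.

a. \emph{How far can a pulse keep its size?} Nonparaxial width--divergence
inequalities are known for monochromatic beams \cite{Por,AF}. Al-Hashimi and
Wiese \cite{AW} found the scalar packets of minimal position--velocity
uncertainty. In three dimensions their commutator argument gives
$z_{diff}\le\sigma(k_p^2\sigma^2-1)^{1/2}$, a bound that turns out to be
unattainable for light. For the Maxwell field, Bialynicki-Birula and
Bialynicka-Birula obtained sharp position--momentum relations \cite{BB12,BB26}.
The first of these amounts to $k_p\sigma\ge2$. They do not involve the velocity
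of the pulse, which controls the spreading. In Section 4 we find the sharp
relation at every velocity, and with it the exact maximum of $z_{diff}$ at every
size. The optimal fields belong to the known family of Ziolkowski's pulses and
focused pancakes \cite{Zio,FWH}. What is new is their optimality.

b. \emph{How far can a pulse keep its peak?} Optimal concentration in a single
plane was studied in \cite{SCM}, and the trade-off between peak irradiance and
depth of focus of Bessel beams in \cite{Lor}. The closest work to ours is in
harmonic analysis. Montgomery-Smith \cite{MS} disproved the endpoint Strichartz
estimate for the planar Schr\"odinger equation by placing sources on a Brownian
path, and recorded an argument of Carbery and Hofmann with H\"older paths. The
loss is logarithmic \cite{Tao}. Lacunary curves play a similar role in
\cite{WZ}. We take from these papers the idea of a rough path and the use of
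Schur's test. Their results concern scalar waves and an integral along the path,
with unspecified constants. In Section 5 we treat the Poynting flux of exact
Maxwell pulses of fixed bandwidth, obtain the gain in \emph{every} plane, and
determine its constant to within a factor that tends to two for narrow bands.

\section{From the Maxwell equations of a transparent dispersive medium to the
angular amplitudes}

Let the medium be homogeneous and isotropic, with $\varepsilon(\omega)$ and
$\mu(\omega)$ real and positive on the spectrum of the pulse. We put
$k=\omega\sqrt{\varepsilon\mu}/c$ and never expand this function. For a unit
vector $\vec n$ with polar angles $\vartheta,\varphi$ and for helicity $h=\pm1$,
let $\vec e_h=(\hat\vartheta+ih\hat\varphi)/\sqrt2$, so that
$\vec n\times\vec e_h=-ih\vec e_h$. A source-free pulse is a superposition of
plane waves:
\begin{align*}
\vec E&=\frac{2}{\sqrt c}\,\mathrm{Re}\int_0^\infty
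(\mu/\varepsilon)^{1/4}(\vec G_++\vec G_-)e^{-i\omega t}d\omega,\\
\vec H&=\frac{2}{\sqrt c}\,\mathrm{Re}\int_0^\infty
(-i)(\varepsilon/\mu)^{1/4}(\vec G_+-\vec G_-)e^{-i\omega t}d\omega,\\
\vec G_h&=\int g_h(\omega,\vec n)\,e^{ih\varphi}\vec e_h\,
e^{ik\vec n\cdot\vec r}\,dn .
\end{align*}
Here $dn$ is the element of solid angle, and the amplitudes $g_h$ are arbitrary.

The fluence is $\Phi(\vec r)=\frac{c}{4\pi}\int(\vec E\times\vec H)_z\,dt$. By
Plancherel's theorem different frequencies do not interfere in it. The terms
that mix the helicities are purely imaginary and drop out. Passing to the
circular components $(G_{h,x}\mp ihG_{h,y})/\sqrt2$, we obtain
\begin{equation}\label{flu}
\Phi=\sum_h\int\big(|U_h|^2-|V_h|^2\big)\,d\omega,
\end{equation}
\[
U_h=\int\frac{1+n_z}{2}\,g_he^{ik\vec n\cdot\vec r}dn,\qquad
V_h=\int\frac{1-n_z}{2}\,e^{2ih\varphi}g_he^{ik\vec n\cdot\vec r}dn .
\]

We will use the stationary phase formula on the sphere \cite[Sec.~7.7]{Hor}. For
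smooth $\chi$ and $\vec X=x\hat X$ with $|\hat X|=1$, $x\ge1/2$,
\begin{equation}\label{sp}
K_\chi(\vec X):=\int\chi(\vec n)e^{i\vec n\cdot\vec X}dn
=\frac{2\pi}{ix}\big[\chi(\hat X)e^{ix}-\chi(-\hat X)e^{-ix}\big]+O(x^{-2}),
\end{equation}
uniformly in $\hat X$. In particular the outgoing wave has amplitude
$2\pi g_h/(ikr)$, so the energy of the pulse is
\begin{equation}\label{en}
W=\sum_h\int W_h(\omega)\,d\omega,\qquad
W_h(\omega)=\Big(\frac{2\pi}{k}\Big)^2\int|g_h|^2dn .
\end{equation}
Brackets $\langle\cdot\rangle$ denote averages weighted by energy.

\section{Gaussian LF, LB and LD in a normalized form}

The vacuum amplitude equation of \cite{K06} is the wave equation written for
$Ae^{i(k_0z-\omega_0t)}$. Its forward solution is
$\hat A=\hat A_0e^{-ic(|\vec k|-k_0)t}$, where $\vec k$ is the full wave vector.
As in \cite{K06}, take
\[
A_0=\exp\Big(-\frac{x^2+y^2}{2r_\perp^2}-\frac{z^2}{2z_0^2}\Big),\qquad
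\alpha=k_0z_0,\qquad \delta=\frac{r_\perp}{z_0}.
\]
Since $\hat A_0$ is real, the mean of $x^2+y^2$ with weight $|A|^2$ is exactly
$r_\perp^2+c^2t^2\langle k_\perp^2/k^2\rangle$. In this section the weight in
the brackets is $|\hat A_0|^2$. The Gaussian moments are
$\langle k_\perp^2\rangle=r_\perp^{-2}$,
$\langle k_\perp^4\rangle=2r_\perp^{-4}$ and
$\langle k_z^2\rangle=k_0^2+1/(2z_0^2)$. The Cauchy--Schwarz inequality gives
\[
\Big\langle\frac{k_\perp^2}{k^2}\Big\rangle\ge
\frac{\langle k_\perp^2\rangle^2}{\langle k_\perp^2k^2\rangle}
=\frac{1}{k_0^2r_\perp^2+\delta^2/2+2}.
\]
Hence the spot grows by the factor $\sqrt2$ at a distance
\begin{equation}\label{gauss}
ct\le k_0r_\perp^2\sqrt{1+\frac{1}{2\alpha^2}+\frac{2}{\alpha^2\delta^2}} .
\end{equation}
For the disk of \cite{K06}, with $\alpha=40$ and $\delta^2=81$, the square root
is less than $1.0002$.

The apparent stability comes from the unit of distance. This unit is $z_0$,
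which differs for LF, LB and LD. In normalized form the Rayleigh length is
$\alpha\delta^2$, equal to $3240$ for this disk. The distance $375\pi$ in Fig.~6
of \cite{K06} is thus $0.36$ Rayleigh lengths, and not $10^4$.

\section{Enlargement of arbitrary pulses in vacuum and dispersionless media}

In this section the speed of light is $1$. A dispersionless medium reduces to
vacuum by rescaling. The vector $\vec F=\vec E+i\vec H$ satisfies
$i\partial_t\vec F=\nabla\times\vec F$ and $\nabla\cdot\vec F=0$, so its spatial
Fourier transform is
\[
\hat F(\vec k,t)=\sum_hf_h(\vec k)\,\vec e_h\,e^{-ihkt},\qquad\vec k=k\vec n .
\]
The component $f_h$ travels in the direction $h\vec n$. We normalize the energy
density by $\int|\vec F|^2d^3r=1$ and assume that its second moment is finite.
We write
\[
\kappa=\langle1/k\rangle,\qquad k_p=1/\kappa\le\langle k\rangle .
\]
Thus $\hbar k_p$ is the energy divided by the number of photons.

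From $\partial_\vartheta\vec e_h=-\vec n/\sqrt2$ and
$\partial_\varphi\vec e_h=-ih(n_z\vec e_h+\sin\vartheta\,\vec n/\sqrt2)$ we
find, at $t=0$,
\begin{equation}\label{mom}
\int r^2|\vec F|^2d^3r=\sum_h\int\Big(|\partial_kf_h|^2
+\frac{|\partial_\vartheta f_h|^2}{k^2}
+\frac{|(\partial_\varphi-ihn_z)f_h|^2}{k^2\sin^2\vartheta}
+\frac{|f_h|^2}{k^2}\Big)d^3k .
\end{equation}
The last term collects the components along $\vec n$, namely
$(|f_++f_-|^2+|f_+-f_-|^2)/(2k^2)$. It also shows that $\kappa$ is finite.

At time $t$ the only change in (\ref{mom}) is $\partial_k\to\partial_k-iht$. The
second moment is therefore quadratic in $t$ with leading coefficient $1$. The
centroid moves with the constant velocity $\vec v=\langle h\vec n\rangle$, and
$v=|\vec v|<1$. We direct the $z$ axis along $\vec v$, and put the origin of
space and time at the centroid at the moment of smallest size. The rms radius
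about the centroid then obeys $\sigma^2(t)=\sigma^2+(1-v^2)t^2$. The diffraction
length is the distance covered by the centroid while this radius grows by
$\sqrt2$:
\begin{equation}\label{zd}
z_{diff}=\frac{v\sigma}{\sqrt{1-v^2}} .
\end{equation}

\subsection{Transverse enlargement}

Consider first a unidirectional pulse, for which $f_h=0$ when $hk_z<0$. Each
plane $k_z=\mathrm{const}$ then carries a single helicity. Consequently the mean
of $x^2+y^2$ equals $w^2+\theta^2(t-t_1)^2$, where
$\theta^2=\langle\sin^2\vartheta\rangle$ and $w$ is the waist, reached at some
time $t_1$.

Differentiating $\vec n\cdot\hat F=0$ gives
$\vec n\cdot\partial_{k_j}\hat F=-\hat F_j/k$. Keeping the components of the
derivative along $\hat F$ and along $\vec n$, we have
\[
|\nabla_{k_\perp}\hat F|^2\ge\big|\nabla_{k_\perp}|\hat F|\big|^2
+\frac{1+n_z^2}{2k^2}|\hat F|^2 .
\]
Let $\vec N=(\lambda-\frac1{2k})\vec k_\perp/k$ with $\lambda$ real. In each
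plane $k_z\ne0$, expanding $\int\big|\nabla|\hat F|+\vec N|\hat F|\big|^2\ge0$
gives $\int\big|\nabla|\hat F|\big|^2\ge\int(\nabla\cdot\vec N-N^2)|\hat F|^2$.
Moreover
\[
\nabla\cdot\vec N-N^2+\frac{1+n_z^2}{2k^2}
=\frac{2\lambda}{k}-\lambda^2\sin^2\vartheta+\frac{\sin^2\vartheta}{4k^2}.
\]
Applying this at $t=t_1$ we obtain $w^2\ge2\lambda\kappa-\lambda^2\theta^2$ for
all $\lambda$, that is, $w\theta\ge\kappa$. So the spot grows by $\sqrt2$ within
the distance
\begin{equation}\label{tr}
w/\theta\le k_pw^2 .
\end{equation}
Wide Gaussian beams approach equality. No choice of duration, polarization or
space-time coupling can exceed it.

\subsection{The exact maximum of the diffraction length}

We return to arbitrary pulses. For each $h$ introduce the parabolic coordinates
$P=k+hk_z$, $Q=k-hk_z$, and expand
$f_h=(2\pi)^{-1/2}\sum_mf_{hm}(P,Q)e^{im\varphi}$. This choice is suggested by
the oscillator representation of the conformal group \cite{MT}, although no
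group theory is needed below. We have $d^3k=\frac k2\,dP\,dQ\,d\varphi$ and
\begin{gather*}
|\partial_kf|^2+\frac{|\partial_\vartheta f|^2}{k^2}
=\frac2k\big(P|\partial_Pf|^2+Q|\partial_Qf|^2\big),\\
\frac{(m-hn_z)^2}{k^2\sin^2\vartheta}+\frac1{k^2}
=\frac{m^2-2mhn_z+1}{PQ}
=\frac2k\Big(\frac{(m+1)^2}{4P}+\frac{(m-1)^2}{4Q}\Big).
\end{gather*}
Thus (\ref{mom}) separates. With $f=f_{hm}$,
\begin{gather}
\sigma^2=\sum_{h,m}\iint\Big(P|\partial_Pf|^2+\frac{(m+1)^2}{4P}|f|^2
+Q|\partial_Qf|^2+\frac{(m-1)^2}{4Q}|f|^2\Big)dP\,dQ,\label{sep}\\
(\kappa,\ 1+v,\ 1-v)=\frac12\sum_{h,m}\iint(1,\ P,\ Q)\,|f|^2\,dP\,dQ .
\label{three}
\end{gather}
For $a>0$ and $l\ge0$, integration by parts gives
\[
\int_0^\infty\Big[P|f'|^2+\Big(\frac{l^2}{4P}+\frac{a^2P}{4}
-\frac{a(l+1)}{2}\Big)|f|^2\Big]dP
=\int_0^\infty P\Big|f'+\Big(\frac a2-\frac l{2P}\Big)f\Big|^2dP .
\]
The boundary term $(aP-l)|f|^2/2$ vanishes along suitable sequences $P\to0$ and
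$P\to\infty$, because the integrals in (\ref{sep}) and (\ref{three}) are finite.

We use this identity in $P$ with $l=|m+1|$, and in $Q$ with $l=|m-1|$ and a
parameter $b\ge a$ in place of $a$. Since $|m+1|+|m-1|\ge2$,
\[
a(|m+1|+1)+b(|m-1|+1)\ge3a+b+(b-a)|m-1| .
\]
Summation over $h$ and $m$ yields
\begin{equation}\label{key}
\sigma^2+\frac{a^2(1+v)}2+\frac{b^2(1-v)}2\ge(3a+b)\kappa,\qquad0<a\le b .
\end{equation}
For $a<b$, equality holds exactly when only $m=1$ is present and both squares
vanish:
\begin{equation}\label{ext}
f_h=C_h\,P\,e^{i\varphi}\,e^{-(aP+bQ)/2},\qquad C_h\ \text{constant}.
\end{equation}

The choice $a=b=2\kappa$ recovers the relation $k_p\sigma\ge2$ of \cite{BB12}.
If $v>1/2$, the values $a=3\kappa/(1+v)$ and $b=\kappa/(1-v)$ satisfy $a<b$ and
give the stronger relation
\begin{equation}\label{unc}
k_p^2\sigma^2\ge\frac{5-4v}{1-v^2}.
\end{equation}
Conversely, for (\ref{ext}) the integrals (\ref{three}) give $(1+v)/\kappa=3/a$
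and $(1-v)/\kappa=1/b$. Every such pulse therefore attains (\ref{unc}). Its
velocity $v=(3b-a)/(3b+a)$ takes all values in $(1/2,1)$, and $k_p\sigma$ takes
all values in $(2,\infty)$.

It remains to solve for (\ref{zd}). Put $v=\tanh\eta$, so that
$z_{diff}=\sigma\sinh\eta$. The right side of (\ref{unc}) equals
\[
(2\cosh\eta-\sinh\eta)^2+1=(2\sinh\eta-\cosh\eta)^2+4 ,
\]
and the two expressions in parentheses add up to $3\sinh\eta$. For $v>1/2$ this
gives the bound below. For $v\le1/2$ the same bound follows from
$\sinh\eta\le1/\sqrt3$ and $k_p\sigma\ge2$.

\medskip\noindent\textbf{Result 1.} \emph{Every free Maxwell pulse of finite rms
radius satisfies}
\begin{equation}\label{R1}
z_{diff}\le\frac\sigma3\Big(\sqrt{k_p^2\sigma^2-1}+2\sqrt{k_p^2\sigma^2-4}\Big).
\end{equation}
\emph{Equality is attained for all $\sigma$ and $k_p$ with $k_p\sigma>2$. Up to
rotations and translations in space and time, it is then attained only by the
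pulses (\ref{ext}) with $a<b$.}
\medskip

For large radius the right side is $k_p\sigma^2-3/(2k_p)+\dots$. The scalar
bound quoted in the Introduction has the same leading term, but it is too large
at every size, by a factor of three at $k_p\sigma=2$.

\subsection{The optimal pulses are light disks}

Take $h=1$; the other helicity is the mirror image. Put
\[
\zeta=x+iy,\qquad q=b+i(t+z),\qquad D=|\zeta|^2+\big(a+i(t-z)\big)q .
\]
Analytic continuation of
$\int k^{-1}e^{-k\tau+i\vec k\cdot\vec r}d^3k=4\pi/(\tau^2+r^2)$ shows that
$4\pi/D$ is the superposition of the waves $e^{i(\vec k\cdot\vec r-kt)}$ with
weight $k^{-1}e^{-(aP+bQ)/2}$. Let $\partial_1=\partial_t-\partial_z$ and
$\partial_2=\partial_x+i\partial_y$. The operator
$\big(\partial_1^2-\partial_2^2,\ i(\partial_1^2+\partial_2^2),\
2\partial_1\partial_2\big)$ multiplies each wave by
$-2\sqrt2\,kPe^{i\varphi}\vec e_+$. Applying it to $1/D$, we obtain (\ref{ext})
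in closed form:
\begin{equation}\label{disk}
\vec E+i\vec H=\frac{\mathrm{const}}{D^3}
\big(q^2+\zeta^2,\ i(q^2-\zeta^2),\ -2iq\zeta\big).
\end{equation}
To estimate the thickness, note that at $t=0$
\[
|\partial_{k_z}\hat F|^2=\frac{|f_+|^2}{k^2}
\Big[\Big(1-\frac{aP}2+\frac{bQ}2\Big)^2+\frac{\sin^2\vartheta}2\Big].
\]
After using $k\ge P/2$ and $\sin\vartheta\le1$, the integrals over $P$ and $Q$
are elementary and give $\int z^2|\vec F|^2d^3r\le3a\kappa/2<3/k_p^2$. The rms
thickness thus stays below $\sqrt3/k_p$, less than a third of a wavelength,
however large $\sigma$ is. In this sense the preference for disks in \cite{K06}
is justified.

\section{Dynamics of the peak fluence in media with dispersion, dispersionless
media and vacuum}

We now use the general medium of Section 2, with $k$ bounded on the spectrum of
the pulse. Let $\Phi_{max}(z)=\sup_{x,y}\Phi(x,y,z)$. A pulse has \emph{range}
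$L$ at the threshold $\Phi_0$ if $\Phi_{max}(z)\ge\Phi_0$ for all $0\le z\le L$.
We measure its energy by the length $R$ defined by
\[
W=\pi R^2\Phi_0 .
\]
For a wide Gaussian pulse with peak fluence $\Phi_0$, this length is $r_\perp$.

\subsection{Pulses with a straight focal line}

Take any straight line, with arc length $l$, as the polar axis of the integral
defining $U_h$. Plancherel's theorem along the line and the Cauchy--Schwarz
inequality in the azimuth give the standard estimate
\begin{equation}\label{line}
\int|U_h|^2dl\le\frac{(2\pi)^2}{k}\int\Big(\frac{1+n_z}2\Big)^2|g_h|^2dn
\le kW_h(\omega).
\end{equation}
For the $z$ axis and $g_h$ independent of $\varphi$, the first inequality is an
equality and $V_h=0$ on the axis. By (\ref{flu}) and (\ref{line}), a pulse that
reaches the threshold along a straight line has
\begin{equation}\label{straight}
L\le\pi\langle k\rangle R^2 .
\end{equation}
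This applies to LF, LB and LD, and to all finite-energy Bessel pulses, X waves
and space-time wave packets with a straight axis.

\subsection{An upper limit for all pulses}

Choose a point $\vec X(z)$ in each plane, with transverse position piecewise
constant in $z$. Let $T$ map $g_h$ to the function $U_h(\vec X(z))$ on $[0,L]$.
The kernel of $TT^*$ is $K_\chi\big(k\vec X(z)-k\vec X(s)\big)$ with
$\chi=(1+n_z)^2/4$. For an argument of length $x$ and polar angle $\Theta$,
expansion of $\chi$ in Legendre polynomials gives
\[
K_\chi=\pi\Big[(1+\cos^2\Theta)j_0(x)+2i\cos\Theta\,j_1(x)
-(3\cos^2\Theta-1)\frac{j_1(x)}x\Big],
\]
where $j_0=\sin x/x$ and $j_1=\sin x/x^2-\cos x/x$. Now
$|(1+\cos^2\Theta)\sin x-2i\cos\Theta\cos x|\le2$, $|xj_1|\le2$ and
$|K_\chi|\le K_\chi(0)=4\pi/3$. Hence
\[
|K_\chi|\le2\pi\min\Big(\frac23,\ \frac1x+\frac3{x^2}\Big).
\]
The right side is nonincreasing in $x$, and $x\ge k|z-s|$. By Schur's test,
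$\|TT^*\|$ is at most the integral of this bound over $|z-s|\le L/2$. This
integral is at most $(4\pi/k)\big(3+\ln_+(kL/6)\big)$, where
$\ln_+=\max(\ln,0)$.

Since $\Phi$ is uniformly continuous, the points can be chosen so that
$\Phi(\vec X(z))$ is uniformly as close as we wish to $\Phi_{max}(z)$. Using
(\ref{flu}) and (\ref{en}), we obtain
\begin{equation}\label{upper}
\int_0^L\Phi_{max}\,dz\le\frac W\pi
\Big\langle k\Big(3+\ln_+\frac{kL}6\Big)\Big\rangle .
\end{equation}

As an example, take the energy of a Gaussian disk with $r_\perp=5$ mm at
$800$ nm, and let $\Phi_0$ be half of its peak fluence. Then
$k_0R^2\approx393$ m. If $k\le1.1k_0$, no pulse of this energy has a range of
$12$ km, and none with a straight focal line has a range of $1.4$ km.

\subsection{Pulses with a winding focal line}

We now show that the logarithm in (\ref{upper}) can be realized. Measure lengths
in units of $1/k_0$, and fix the following data:
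\begin{itemize}
\item a relative half-bandwidth $0<\Delta\le1/2$ and any spectral amplitude
$\mathcal A(\omega)$ supported in $|k-1|\le\Delta$, with
$\int|\mathcal A|^2d\omega=1$;
\item an angle $0<\vartheta_0<\pi/2$ and a smooth real function $\psi(n_z)$ with
$\psi(1)=1$ that vanishes for $n_z\le\cos\vartheta_0$.
\end{itemize}
Constants $C$ and $O(\cdot)$ depend only on these data. For a continuous curve
$\vec X(s)=(\gamma(s),s)$, consider the unidirectional pulse
\begin{equation}\label{pulse}
g_+=\mathcal A(\omega)\,\frac k{2\pi}\,\psi(n_z)
\int_0^Le^{iks-ik\vec n\cdot\vec X(s)}ds,\qquad g_-=0 .
\end{equation}
For a transverse separation $\xi$ and a longitudinal separation $\tau$, put
$M_\chi(\xi,\tau)=\frac k{2\pi}e^{-ik\tau}K_\chi(k\xi,k\tau)$. At the point
$(\rho,z)$ we then have
\begin{gather}
U_+=\mathcal Ae^{ikz}\int_0^LM_{\chi_U}(\rho-\gamma(s),z-s)\,ds,
\qquad\chi_U=\psi\,\frac{1+n_z}2,\label{U}\\
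V_+=\mathcal Ae^{ikz}\int_0^LM_{\chi_V}(\rho-\gamma(s),z-s)\,ds,
\qquad\chi_V=\psi\,\frac{(n_x+in_y)^2}{2(1+n_z)},\label{V}
\end{gather}
and the energy is
\begin{equation}\label{Wp}
W=\int\frac{2\pi}k|\mathcal A|^2\int_0^L\!\!\int_0^L
\mathrm{Re}\,M_{\psi^2}(\gamma(z)-\gamma(s),z-s)\,ds\,dz\,d\omega .
\end{equation}

Let $|\tau|\ge1$, $Y=|\xi|^2/(2|\tau|)$ and $d=(\tau^2+|\xi|^2)^{1/2}$. Then
\[
0\le|\tau|+Y-d\le\frac{Y^2}{2|\tau|},\qquad
0\le1-\frac{|\tau|}d\le\frac Y{|\tau|}.
\]
Each of $\chi_U,\chi_V,\psi^2$ is smooth, vanishes for $n_z\le0$, and satisfies
$|\chi(\vec n)-\chi(\hat z)|\le C(1-n_z)$. Therefore (\ref{sp}) gives
\begin{equation}\label{M}
M_\chi(\xi,\tau)=\chi(\hat z)\frac{e^{ikY\mathrm{sgn}\,\tau}}{i\tau}
+O\Big(\frac{1+Y^2}{\tau^2}\Big),\qquad|\tau|\ge1,
\end{equation}
while $|M_\chi|\le C$ everywhere. The main term vanishes for $\chi_V$. For
$\chi_U$ and $\psi^2$ its real part is $\sin(kY)/|\tau|$.

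This formula explains the gain. On the $z$ axis $Y=0$, and the light focused
upstream cancels the light focused downstream because of the Gouy phase. If the
curve moves sideways by about $|\tau|^{1/2}$ over every distance $\tau$, the two
contributions add on all scales.

\medskip\noindent\textbf{Case a. Nested helices.} Identify the transverse plane
with $\mathbb C$ and take the smooth curve
\begin{equation}\label{hel}
\gamma(s)=\frac12\sum_{j\ge0}10^j\big(e^{is/100^j}-1\big).
\end{equation}
Over a distance $\tau$, the $j$-th term changes by at most
$\min(10^j,\frac12|\tau|10^{-j})\le(|\tau|/2)^{1/2}$. Summing two geometric
series, we get $Y\le100/81$. Thus $0\le kY<2$, and $\sin kY\ge0$ for all pairs
of points on the curve.

If $2\le|\tau|/100^j\le4$, the $j$-th term changes by at least $10^j\sin1$. All
the others together change by at most $10^j(\frac19+\frac29)$. Hence
$|\xi|\ge10^j/2$ and $Y\ge1/32$. Each such interval of $\tau$ contributes at
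least $\ln2\cdot\sin(1/64)$ to $\int\sin(kY)\,d\tau/|\tau|$. For every
$z\in[0,L]$, at least $\log_{100}L-C$ of these intervals occur in (\ref{U}).

So for large $L$, everywhere on the curve, $|U_+|\ge C^{-1}|\mathcal A|\ln L$
and $|V_+|\le C|\mathcal A|$. Also $W\le CL\ln L$ by (\ref{Wp}) and (\ref{M}).
We conclude that
\begin{equation}\label{helres}
\Phi(\vec X(z))\ge\frac{W\ln L}{CL}\qquad\text{for all }0\le z\le L .
\end{equation}
This has the order of (\ref{upper}), along one explicit unbroken focal line.

\medskip\noindent\textbf{Case b. Brownian focal line.} A random curve gives a
much better constant. Let $L$ be a large integer and $\Lambda=\ln L$. Let
$\gamma$ be a two-sided planar Brownian motion whose components have increments
of variance $|\tau|$. For two points on the curve, $Y$ is exponentially
distributed with mean $1$, so $\mathbb E\sin kY=k/(1+k^2)$. Put
\[
S(Y)=\int|\mathcal A|^2\sin(kY)\,d\omega,\qquad p=\mathbb E\,S(Y),\qquad
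\frac{1-\Delta}2\le p\le\frac12 .
\]
From (\ref{Wp}) and (\ref{M}),
\begin{equation}\label{EW}
\mathbb E\,W\le\frac{4\pi p}{1-\Delta}L\Lambda+CL .
\end{equation}

For an integer $j$ and $z\in[j,j+1]$, we evaluate the field at $(\gamma(j),z)$.
Define
\[
Y_j(\tau)=\frac{|\gamma(j)-\gamma(j-\tau)|^2}{2|\tau|},\quad
H_j^\pm=\int_0^\Lambda S\big(Y_j(\pm e^u)\big)du,\quad
B_j=1+\int_{|\tau|\ge2}\frac{Y_j^2}{\tau^2}d\tau .
\]
When $|j-s|\ge2$, replacing $z-s$ by $\tau=j-s$ in the main term of (\ref{M})
costs $O((1+Y_j^2)/\tau^2)$. If $j$ is at least $L/\Lambda^2$ from both ends,
extending the integral of that term to $1\le|\tau|\le L$ costs $O(\ln\Lambda)$.
Hence
\begin{equation}\label{loc}
\mathrm{Re}\int\mathcal A^*e^{-ikz}U_+d\omega
=H_j^++H_j^-+O(B_j+\ln\Lambda),\qquad\int|V_+|^2d\omega\le CB_j^2 .
\end{equation}
Minkowski's inequality gives $\mathbb E\,B_j^4\le C$.

Next, $e^{-u/2}\big(\gamma(j)-\gamma(j\mp e^u)\big)$ is a stationary
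Ornstein--Uhlenbeck process. It is Markov and reversible, and over a time $u$
its transition operator contracts functions of mean zero in $L^2$ by $e^{-u/2}$.
Let $Z(u)=S(Y_j(\pm e^u))-p$, so that $\mathbb E\,Z=0$ and $|Z|\le2$. Take
$u_1\le\dots\le u_4$. Conditioning on the process up to $u_3$, or from $u_2$
onward, we obtain
\[
\big|\mathbb E\,Z(u_1)Z(u_2)Z(u_3)Z(u_4)\big|
\le16\,e^{-\max(u_2-u_1,\,u_4-u_3)/2}.
\]
Integration gives $\mathbb E(H_j^\pm-p\Lambda)^4\le C\Lambda^2$.

Call the interval $[j,j+1]$ exceptional if $j$ is within $L/\Lambda^2$ of an
end, or if one of $|H_j^\pm-p\Lambda|$, $B_j$ exceeds $\Lambda^{4/5}$. By
Markov's inequality the union $I$ of these intervals has mean length
$\mathbb E|I|\le CL\Lambda^{-6/5}$. On all other intervals, (\ref{loc}) and the
Cauchy--Schwarz inequality give
\begin{equation}\label{good}
\Phi(\gamma(j),z)\ge4p^2\Lambda^2\big(1-C\Lambda^{-1/5}\big).
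\end{equation}

We cover the planes in $I$ with an auxiliary pulse of the opposite helicity,
with $g_-$ independent of $\varphi$. Put $\nu=(1-\cos\vartheta_0)/8$ and
prescribe on its axis
\[
U_-(z)=\mathcal A(\omega)\,\Lambda\,e^{ikz(1+\cos\vartheta_0)/2}
\int_I\frac{2\sin^2\nu(z-s)}{\nu^2(z-s)^2}\,ds .
\]
The integral contains only wave numbers in $[-2\nu,2\nu]$. Since $k\ge1/2$, the
spectrum of $U_-$ lies in $[k\cos\vartheta_0,k]$. It therefore determines an
amplitude $g_-$ supported in the same cone. The integrand exceeds $1$ for
$|z-s|\le1$, so on $I$ the axial fluence is at least
$\Lambda^2\ge4p^2\Lambda^2$. By the equality case of (\ref{line}) and Young's
inequality, the energy of this pulse is at most $C\Lambda^2|I|$. Its mean is
$O(L\Lambda^{4/5})$.

Energies and fluences of opposite helicities add. With (\ref{EW}), there is
therefore a path $\gamma$ for which the total energy is at most
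$4\pi pL\Lambda(1+C\Lambda^{-1/5})/(1-\Delta)$. Fix this path.

The fluence of either pulse may be negative at some points, so we separate the
two. Each fluence tends to zero as $|\vec r|\to\infty$. This follows from
(\ref{sp}), approximation of $g_h$ by smooth functions, and dominated
convergence in $\omega$. We shift the auxiliary pulse along $x$ until each pulse
changes the fluence at the chosen points of the other by less than $1$. Then, in
every plane $0\le z\le L$,
\begin{equation}\label{lower}
\Phi_{max}(z)\ge\big(1-C\Lambda^{-1/5}\big)\frac{(1-\Delta)^2}{2\pi}\,
\frac{W\ln L}L .
\end{equation}

\subsection{The largest range}

Fix $0<\epsilon<1$ and let $L$ be the integer part of
$(1-\epsilon)(1-\Delta)^2R^2\ln R$. For large $R$ we have $\ln L\ge2\ln R$, so
the right side of (\ref{lower}) exceeds $W/(\pi R^2)=\Phi_0$. In the other
direction, (\ref{upper}) gives $L\le(1+\Delta)R^2(3+\ln_+L)$ for any pulse in
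the band, which forces $\ln L\le(2+o(1))\ln R$. Restoring $k_0$, we arrive at
the following.

\medskip\noindent\textbf{Result 2.} \emph{In a transparent isotropic medium with
arbitrary dispersion, let $L_{max}$ be the supremum of the ranges at threshold
$\Phi_0$ over all pulses with energy $\pi R^2\Phi_0$ and spectrum in
$|k/k_0-1|\le\Delta$, where $0<\Delta\le1/2$. As $k_0R\to\infty$,}
\begin{equation}\label{R2}
(1-\Delta)^2-o(1)\ \le\ \frac{L_{max}}{k_0R^2\ln(k_0R)}\ \le\ 2(1+\Delta)+o(1).
\end{equation}
\emph{The lower bound is reached by unidirectional pulses within any fixed cone
of directions about the $z$ axis. Pulses with a straight focal line have
$L\le\pi(1+\Delta)k_0R^2$.}
\medskip

There is no conflict with Section 4. As in a Bessel beam, the peak is fed by
light arriving from the side. The length $R$ measures the energy spent, and not
the rms size of the pulse or the aperture.

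\section{Conclusion}

The Gaussian disks of \cite{K06} spread on the ordinary Rayleigh scale. In place
of the regime claimed there we have obtained two limits that hold for arbitrary
linear Maxwell pulses.

For the size of a pulse in vacuum or a dispersionless medium, the largest
diffraction length is given exactly by (\ref{R1}). It is attained by the light
disks (\ref{disk}).

For the peak fluence in any transparent isotropic medium, the largest range is
of order $k_0R^2\ln(k_0R)$. A winding focal line thus gains an unbounded factor
over every straight one, and no pulse gains more than a logarithm. The gain is
asymptotic and slow, and we have not estimated it for laboratory parameters. For
narrow bands the coefficient in (\ref{R2}) lies between $1$ and $2$, and its
exact value remains open.

\end{document}
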